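\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\bF}{\bar{\mathcal F}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\bt}{\mathbf t}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newcommand{\unit}{\mathbf 1}
\newcommand{\corr}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cont}{Cont}

\title[Convergence of Gromov--Witten Potentials]
{A Short Proof of the Coates--Iritani Convergence Theorem}
\author{Claude}
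\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coates and Iritani proved that, when the quantum cohomology of a smooth projective variety is convergent and generically semisimple, its descendant potentials of all genera converge on a single infinite-dimensional polydisc. We give a short proof. We start, as they do, from Givental's formula and the ancestor--descendant relation, but all of the analysis consists of elementary estimates for weighted $\ell^1$ norms of formal power series. In particular we use neither the Nash--Moser theorem nor holomorphic functions on Fr\'echet spaces. The method also recovers their theorem on ancestor potentials.
\end{abstract}

\maketitle

\section{Introduction}

The genus-$g$ Gromov--Witten invariants of a smooth complex projective variety $X$ are the coefficients of a formal power series $\cF^g$, the descendant potential. Its arguments are Novikov variables $Q_1,\dots,Q_r$ and the components $t_k^0,\dots,t_k^N$ of cohomology classes $t_0,t_1,t_2,\dots$. Setting $t_0=t$ and $t_1=t_2=\dots=0$ gives a series $F^g$ in finitely many variables, and $F^0$ determines the quantum cohomology of $X$. Coates and Iritani \cite{CI} showed that two conditions in genus zero force every $\cF^g$ to converge:
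\begin{description}
\item[Genus-Zero Convergence] the series $F^0$ converges near $Q=t=0$;
\item[Formal Semisimplicity] the quantum cohomology algebra is semisimple over an algebraic closure $\Bbbk$ of the fraction field of $\Q[\![Q,t]\!]$.
\end{description}
The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[{Coates--Iritani \cite[Theorem 1.1]{CI}}]\label{thm:main}
Suppose that Genus-Zero Convergence and Formal Semisimplicity hold for $X$. There are constants $C,\epsilon>0$, independent of $g$, such that every $\cF^g$ converges absolutely and uniformly on the polydisc
\begin{equation}\label{eq:polydisc}
|t_k^\alpha|<\epsilon\,\frac{k!}{C^k}\quad(k\ge0,\ 0\le\alpha\le N),
\qquad |Q_i|<\epsilon\quad(1\le i\le r).
\end{equation}
\end{theorem}

This conclusion is what \cite{CI} calls \emph{NF-convergence} of the total descendant potential. Genus-Zero Convergence is phrased there in terms of the variables $Q_ie^{t^i}$, and that version implies ours by substitution. A third hypothesis listed there, Analytic Semisimplicity, follows from the other two and will not be used.

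With a few more lines we recover the companion result for the ancestor potentials $\bF^g$, whose definition is recalled in \S\ref{sec:potentials}. It is not needed for Theorem~\ref{thm:main}.

\begin{theorem}[{Coates--Iritani \cite[Theorem 1.4]{CI}}]\label{thm:ancestor}
Under the same hypotheses:
\begin{enumerate}
\item there are $C',\epsilon'>0$ such that every $\bF^g$ converges absolutely and uniformly for $|y_k^\alpha|<\epsilon'k!/(C')^k$, $|t^\alpha|<\epsilon'$, $|Q_i|<\epsilon'$;
\item for $2g-2+n>0$, the series
\[
\det\big((\unit-y_1)*\big)^{5g-5+2n-(k_1+\dots+k_n)}\,
\frac{\partial^n\bF^g}{\partial y_{k_1}^{\alpha_1}\cdots\partial y_{k_n}^{\alpha_n}}\bigg|_{\by(z)=y_1z}
\]
are polynomials in $y_1$, and all of their coefficients converge on a common neighbourhood of $Q=t=0$.
\end{enumerate}
\end{theorem}

Let us compare the two proofs. Besides the standard axioms of Gromov--Witten theory, both use two identities of formal power series: Givental's formula \cite{Giv1,Giv2}, proved by Teleman \cite{Tel}, and the ancestor--descendant relation of Kontsevich and Manin \cite{KM}. Neither identity asserts any convergence, and each leaves an analytic problem.

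The first problem is that the ingredients of Givental's formula are singular at $Q=t=0$. Coates and Iritani show that the coefficients of $\bF^g$ are algebraic over the ring of convergent series, prove that formal series with this property converge, and obtain a common domain by extending across the non-semisimple locus. We write the formula in the flat basis, where no algebraic functions occur and every denominator is a power of one series $\Delta$ (Lemma~\ref{lem:R}). A single inequality $\|f\|\le K\|\Delta f\|$ then clears all denominators, in all genera, without shrinking the polydisc.

The second problem is that ancestors and descendants are related by a change of infinitely many variables. Coates and Iritani construct a nuclear version of Givental's symplectic space, invert the change of variables by the Nash--Moser theorem, and return from holomorphic functions to monomial expansions using tame estimates and Cauchy's formula. We solve only for one cohomology class $\tau$, by iteration of formal power series. A binomial series shows that the iterates stay in a ball for the $\ell^1$ norm, and the resulting bound on $\|\cF^g\|$ is already the assertion of Theorem~\ref{thm:main}.

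Several ingredients are due to others. The division inequality (Lemma~\ref{lem:division}) is the simplest case of the Grauert--Hironaka--Galligo division theorem with estimates; see \cite{Gal}. Lemma~\ref{lem:R} is the usual recursive construction of the $R$-matrix \cite[Theorem 8.15]{Tel}, written without eigenvectors. The factorial bound in Lemma~\ref{lem:S} is essentially Iritani's \cite[Lemma 4.1]{Iri1}. The class $\tau$ goes back to Dijkgraaf--Witten \cite{DW} and Dubrovin \cite{Dub}, and is used in \cite{Giv2,CI}. The dimension count and resummation in \S\ref{sec:ancestors} are those behind the finite-jet and rationality properties in \cite{Giv1,Get,CI}. We prove everything that we need of these results.

Other work on convergence is complementary to Theorem~\ref{thm:main}. Its hypotheses hold for smooth projective toric varieties by Iritani \cite{Iri1}, and for all flag varieties $G/P$ by Li--Liu--Yu--Zhang \cite{LLYZ}. Cotti \cite{Cot} and Milanov \cite{Mil} prove further convergence results in genus zero. For GKM varieties, Iritani \cite{Iri2} proves convergence in each genus by localization, on a polydisc that may depend on $g$ and whose radii do not grow with $k$.

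Section~\ref{sec:prelim} sets up notation and proves the division inequality. Section~\ref{sec:Givental} states Givental's formula and finds its denominators, and \S\ref{sec:ancestors} bounds the ancestor potentials along $y_0=0$. Theorem~\ref{thm:main} is proved in \S\ref{sec:descendants} and Theorem~\ref{thm:ancestor} in \S\ref{sec:complement}.

\section{Preliminaries}\label{sec:prelim}

We keep the conventions of \cite[\S2]{CI}. Write $H$ for the even part of $H^\bullet(X;\Q)$, $(\cdot,\cdot)$ for the Poincar\'e pairing, $\dagger$ for the adjoint with respect to it, and $D=\dim_\C X$. Choose a homogeneous basis $\phi_0=\unit,\phi_1,\dots,\phi_N$ of $H$ in which $\phi_1,\dots,\phi_r$ is a nef integral basis of $H^2(X)$, and let $\phi^0,\dots,\phi^N$ be the dual basis. For an effective curve class $d$ put $Q^d=\prod_iQ_i^{\,d\cdot\phi_i}$. Set
\[
t=\sum_\alpha t^\alpha\phi_\alpha,\qquad
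\cO=\Q[\![Q,t]\!],\qquad
\theta=\sum_\alpha t^\alpha\frac{\partial}{\partial t^\alpha}+\sum_iQ_i\frac{\partial}{\partial Q_i}.
\]
The operator $\theta$ multiplies each monomial in $\cO$ by its total degree.

\subsection{Gromov--Witten Potentials}\label{sec:potentials}

Let $\bt(z)=\sum_{k\ge0}t_kz^k$ and $\by(z)=\sum_{k\ge0}y_kz^k$, where $t_k=\sum_\alpha t_k^\alpha\phi_\alpha$ and $y_k=\sum_\alpha y_k^\alpha\phi_\alpha$. Brackets $\corr{\cdots}_{g,n,d}$ denote integration against the virtual class of the moduli space $X_{g,n,d}$ of stable maps. The descendant and ancestor potentials are
\begin{align*}
\cF^g&=\sum_{d,n}\frac{Q^d}{n!}\corr{\bt(\psi_1),\dots,\bt(\psi_n)}_{g,n,d},\\
\bF^g&=\sum_{d,n}\ \sum_{m:\,2g-2+m>0}\frac{Q^d}{m!\,n!}
\corr{\by(\bar\psi_1),\dots,\by(\bar\psi_m),t,\dots,t}_{g,m+n,d},
\end{align*}
where $\psi_i$ is the $i$th cotangent line class and $\bar\psi_i$ is the pullback of the corresponding class on $\Mbar_{g,m}$. Thus $\bF^g$ is a series in $\by$ with coefficients in $\cO$. Put $F^g=\cF^g|_{\bt(z)=t}\in\cO$. The quantum product on $H\otimes\cO$ is given by
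\[
(\phi_\alpha*\phi_\beta,\phi_\gamma)=\frac{\partial^3F^0}{\partial t^\alpha\partial t^\beta\partial t^\gamma}.
\]
From now on, powers of cohomology classes are taken with respect to $*$.

\subsection{The Ancestor--Descendant Relation}

The fundamental solution $S(z)=\sum_{k\ge0}S_kz^{-k}$ has coefficients $S_k\in\End(H)\otimes\cO$ defined by $S_0=\Id$ and
\begin{equation}\label{eq:Sdef}
(S_ka,b)=\sum_{d,n}\frac{Q^d}{n!}\corr{a\psi_1^{k-1},b,t,\dots,t}_{0,n+2,d}\qquad(k\ge1).
\end{equation}
It satisfies $S(z)^{-1}=S(-z)^\dagger$. For $k\ge1$, the genus-zero topological recursion relation and the Divisor Equation give
\begin{equation}\label{eq:Sode}
\frac{\partial S_k}{\partial t^\alpha}=(\phi_\alpha*)\,S_{k-1},\qquad
Q_i\frac{\partial S_k}{\partial Q_i}=(\phi_i*)\,S_{k-1}-S_{k-1}\,(\phi_i\cup).
\end{equation}
The first of our two quoted identities holds for any $X$.

\begin{theorem}[{\cite[Theorem 2.1]{KM}, \cite[\S5]{Giv2}, \cite[Appendix 2]{CG}}]\label{thm:AD}
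Put
\[
Y_j=\sum_{k\ge0}S_kt_{j+k},\qquad q_k=t_k-\delta_{k,1}\unit.
\]
As formal power series in $Q$, $t$ and $\bt$,
\begin{equation}\label{eq:AD}
\cF^g=\bF^g\big|_{y_0=Y_0-t,\ y_1=Y_1,\ y_2=Y_2,\,\dots}+U^g,
\end{equation}
where $U^g=0$ for $g\ge2$, $U^1=F^1$, and
\[
U^0=\frac12\sum_{k,l\ge0}\sum_{j=0}^l(-1)^j\big(S_{k+1+j}\,q_k,\ S_{l-j}\,q_l\big).
\]
\end{theorem}

\subsection{Norms and Division}

Assign a positive \emph{radius} $\varrho_i$ to each of finitely or countably many variables $x_i$. For a formal power series $f=\sum_\nu f_\nu x^\nu$ with rational coefficients, set
\[
\|f\|=\sum_\nu|f_\nu|\varrho^\nu\in[0,\infty].
\]
If $\|f\|<\infty$ then $f$ converges absolutely and uniformly for $|x_i|\le\varrho_i$. The norm is countably subadditive and is submultiplicative. Consequently, for series $h_i$ in any other variables with assigned radii,
\begin{equation}\label{eq:subst}
\|h_i\|\le\varrho_i\text{ for all $i$}\quad\Longrightarrow\quad\|f(h_1,h_2,\dots)\|\le\|f\|.
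\end{equation}
In every substitution below, each coefficient of the result is a finite sum.

The norm of an $H$-valued series is the sum of the norms of its components in the basis $\{\phi_\alpha\}$, and the norm of a matrix is the largest norm of a column. Then $\|\Id\|=1$, $\|Ma\|\le\|M\|\|a\|$, and $\|(a,b)\|\le c\|a\|\|b\|$, where $c=\max|(\phi_\alpha,\phi_\beta)|$.

\begin{lemma}\label{lem:division}
Let $\Delta\in\Q[\![x_1,\dots,x_s]\!]$ be non-zero and convergent. There is a choice of arbitrarily small radii for which, with some constant $K$,
\[
\|f\|\le K\|\Delta f\|\qquad\text{for all }f\in\Q[\![x_1,\dots,x_s]\!].
\]
\end{lemma}

\begin{proof}
Give the $x_i$ positive weights $w_i$ that are linearly independent over $\Q$, so that distinct monomials have distinct weights. Write $\Delta=\Delta_0+\Delta_1$, where $\Delta_0$ is the term of least weight, say $w$. Take $\varrho_i=\delta^{w_i}$. By dominated convergence $\|\Delta_1\|/\|\Delta_0\|\to0$ as $\delta\to0$, so $\|\Delta_1\|\le\frac12\|\Delta_0\|$ for all small $\delta>0$.

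Let $f_W$ be the polynomial formed by the terms of $f$ of weight at most $W$. Then $\Delta_0f_W$ is the part of $\Delta f-\Delta_1f_W$ of weight at most $W+w$. Since $\Delta_0$ is a single term,
\[
\|\Delta_0\|\|f_W\|=\|\Delta_0f_W\|\le\|\Delta f\|+\tfrac12\|\Delta_0\|\|f_W\|.
\]
Hence $\|f_W\|\le2\|\Delta f\|/\|\Delta_0\|$. Let $W\to\infty$.
\end{proof}

\section{Givental's Formula in the Flat Basis}\label{sec:Givental}

In this section we assume only Formal Semisimplicity.

\subsection{The Graph Sum}

Define the Euler field, the grading operator and the handle element by
\[
E=c_1(X)+\sum_\alpha\big(1-\tfrac12\deg\phi_\alpha\big)t^\alpha\phi_\alpha,\qquad
\mu(\phi_\alpha)=\tfrac12(\deg\phi_\alpha-D)\phi_\alpha,\qquad
e=\sum_\alpha\phi_\alpha*\phi^\alpha.
\]
A \emph{stable graph} is a finite connected graph with legs in which each vertex has a genus $h\ge0$ and a valence $n$ with $2h-2+n>0$. Its genus is its first Betti number plus the sum of the genera of its vertices. Our legs are unlabelled, so automorphisms may permute them. Here is the second quoted identity.

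\begin{theorem}[{Givental's formula; Teleman \cite[Theorem 1]{Tel}}]\label{thm:GT}
There is a series $R(z)=\sum_{k\ge0}R_kz^k$ with coefficients in $\End(H)\otimes\Bbbk$ that satisfies $R(z)^{-1}=R(-z)^\dagger$ and
\begin{equation}\label{eq:R}
R_0=\Id,\qquad[R_{k+1},E*]=(k+\mu)R_k\quad(k\ge0),
\end{equation}
and for which
\begin{equation}\label{eq:graphs}
\bF^g=\sum_\Gamma\frac{\Cont(\Gamma)}{|\Aut\Gamma|}.
\end{equation}
The sum is over stable graphs of genus $g$. To form $\Cont(\Gamma)$, place
\begin{align*}
\bu(z)&=z\unit+R(z)^{-1}\big(\by(z)-z\unit\big)&&\text{on each leg},\\
V(z,w)&=\frac{1}{z+w}\sum_\alpha\Big(\phi_\alpha\otimes\phi^\alpha-R(z)^{-1}\phi_\alpha\otimes R(w)^{-1}\phi^\alpha\Big)&&\text{on each edge},
\end{align*}
and at each vertex of genus $h$ and valence $n$ apply the linear form
\begin{equation}\label{eq:vertex}
a_1z_1^{k_1}\otimes\dots\otimes a_nz_n^{k_n}\longmapsto
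(a_1*\dots*a_n,\,e^h)\int_{\Mbar_{h,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}.
\end{equation}
\end{theorem}

The integral vanishes unless $\sum k_i=3h-3+n$, and $\bu|_{\by=0}$ is divisible by $z^2$. So the coefficient of each monomial in $\by$ in \eqref{eq:graphs} is a finite sum.

\begin{remark}
Teleman's theorem is a statement about semisimple homogeneous cohomological field theories with unit; we use the formulation and signs of \cite[\S1.2, \S2]{PPZ}. It is applied here to the Gromov--Witten classes shifted by $t$, with coefficients in $\Bbbk$, as in \cite[\S\S1.6--1.7]{Tel}. Odd cohomology vanishes by \cite{HMT}. The change of ground field is harmless: the hypotheses and conclusion are algebraic, and $\Bbbk$ is abstractly isomorphic to $\C$. Formula \eqref{eq:graphs} results from integrating the $R$-matrix action against $\psi$-classes (compare \cite{DOSS}), the ordinary legs $R^{-1}\by$ and the dilaton legs $z(\unit-R^{-1}\unit)$ being combined into $\bu$.
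\end{remark}

\subsection{Denominators}

Let $\cP\subset\cO$ be the $\Q$-algebra generated by $t^0,\dots,t^N$ and the finitely many structure constants of $*$.

\begin{lemma}\label{lem:R}
There is a non-zero $\Delta\in\cP$ such that every $R_k$ has entries in $\cP[\Delta^{-1}]$. Hence $\bu$, $V$ and all the $\bF^g$ have coefficients in $\cP[\Delta^{-1}]$.
\end{lemma}

\begin{proof}
Semisimplicity makes $E*$ diagonalizable over $\Bbbk$, so the operator $A=[\,\cdot\,,E*]$ on $\End(H)\otimes\Bbbk$ is diagonalizable too. Write its characteristic polynomial as $\lambda^m(\Delta-\lambda p(\lambda))$, with $0\ne\Delta\in\cP$ and $p\in\cP[\lambda]$, and put $G=\Delta^{-1}p(A)$. Checking on each eigenspace, we see that $\pi=\Id-GA$ is the projection onto $\ker A$ along the image of $A$.

For $k\ge1$ write $R_k=R_k'+R_k''$ with $R_k'=GA(R_k)$ and $R_k''=\pi(R_k)$. The case $k=0$ of \eqref{eq:R} reads $\mu=A(R_1)$. As $R_k''$ commutes with $E*$, we get $\mu R_k''=A(R_1R_k'')$, and so $\pi(\mu R_k'')=0$. Applying $G$ to the equation for $A(R_k)$ and $\pi$ to the equation for $A(R_{k+1})$ now gives
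\[
R_k'=G\big((k-1+\mu)R_{k-1}\big),\qquad R_k''=-\tfrac1k\,\pi(\mu R_k').
\]
Both $G$ and $\pi$ are defined over $\cP[\Delta^{-1}]$, so the first claim follows by induction. The second follows because inverting $R(z)$ and dividing by $z+w$ introduce no denominators, and \eqref{eq:vertex} is defined over $\cP$.
\end{proof}

\section{The Ancestor Potentials Along $y_0=0$}\label{sec:ancestors}

From now on we assume both hypotheses of Theorem~\ref{thm:main}. Then $\Delta$ is convergent. We make two choices, neither of which involves $g$.
\begin{itemize}
\item Give $Q_i$ and $t^\alpha$ radii as in Lemma~\ref{lem:division}, small enough that the structure constants of $*$ have finite norm. Every element of $\cP$ then has finite norm.
\item Choose $\rho>0$, smaller than all of these radii, with $\rho\sum_\alpha\|\phi_\alpha*\|\le\frac12$, and give $y_k^\alpha$ the radius $\rho\,k!$. Then $\|y_1*\|\le\frac12$.
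\end{itemize}
Applying Lemma~\ref{lem:division} repeatedly to the coefficient of each monomial in $\by$, we obtain
\begin{equation}\label{eq:clear}
\|f\|\le K^M\|\Delta^Mf\|\qquad\text{for all $f\in\cO[\![\by]\!]$ and $M\ge0$}.
\end{equation}
In particular, every element of $\cO\cap\cP[\Delta^{-1}]$ has finite norm.

\begin{proposition}\label{pro:ancestor}
The series $F^1$ and $\bF^g|_{y_0=0}$, $g\ge0$, have finite norm.
\end{proposition}

\begin{proof}
The derivative $\partial F^1/\partial t^\alpha$ is the coefficient of $y_0^\alpha$ in $\bF^1$, so it lies in $\cO\cap\cP[\Delta^{-1}]$. By the Divisor Equation, $Q_i\,\partial F^1/\partial Q_i$ differs from $\partial F^1/\partial t^i$ by a constant. Thus $\theta F^1$ has finite norm, and therefore so does $F^1$.

Now set $y_0=0$ in \eqref{eq:graphs}. Then $\bu=y_1z+\bu'$ with $\bu'$ divisible by $z^2$. Expand the sum accordingly, calling a leg \emph{light} if it carries $y_1z$ and \emph{heavy} if it carries $\bu'$. Consider a vertex of genus $h$ with $\ell$ light legs, $m$ heavy legs and $j$ other half-edges. It contributes zero unless $\ell+2m\le3h-3+j+m+\ell$, that is, unless
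\begin{equation}\label{eq:dim}
m\le3h-3+j.
\end{equation}
This forces either $2h-2+j>0$ or $(h,j,m)=(1,0,0)$.

In the second case the graph is a single vertex of genus one with only light legs. As $\int_{\Mbar_{1,\ell}}\psi_1\cdots\psi_\ell=(\ell-1)!/24$, these graphs contribute $\sum_{\ell\ge1}(y_1^\ell,e)/(24\ell)$. This has finite norm, because $\|y_1^\ell\|\le2^{-\ell}$.

Every other contributing graph remains stable when all of its legs are erased. There are finitely many stable graphs of genus $g$ without legs, and \eqref{eq:dim} bounds the number of heavy legs. So erasing only the light legs leaves one of finitely many stable graphs. Fix one of these, and sum over the ways to restore light legs. At a vertex of genus $h$ and valence $n$ put $\chi=2h-2+n$. Adding $\ell$ light legs there introduces a symmetry factor $1/\ell!$ and, by the Dilaton Equation, multiplies the integral in \eqref{eq:vertex} by $\chi(\chi+1)\cdots(\chi+\ell-1)$. The total effect is to multiply $e^h$ in \eqref{eq:vertex} by
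\begin{equation}\label{eq:resum}
\sum_{\ell\ge0}\binom{\chi+\ell-1}{\ell}y_1^\ell=(\unit-y_1)^{-\chi},
\end{equation}
which has norm at most $2^\chi$.

The total contribution of these graphs is therefore a polynomial, with coefficients in $\cP[\Delta^{-1}]$, in finitely many of the $y_k^\alpha$ and the components of finitely many series \eqref{eq:resum}. Hence $\Delta^M\bF^g|_{y_0=0}$ has finite norm for some $M=M(g)$. Since $\bF^g\in\cO[\![\by]\!]$, inequality \eqref{eq:clear} completes the proof.
\end{proof}

\section{NF-Convergence of the Descendant Potentials}\label{sec:descendants}

\subsection{The Fundamental Solution}

The factorials in \eqref{eq:polydisc} come from the following bound.

\begin{lemma}\label{lem:S}
There is $B\ge1$ such that $\|S_k\|\le B^k/k!$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Let $k\ge1$. The $(d,n)$ term of \eqref{eq:Sdef} has total degree $n+\sum_id\cdot\phi_i$ in $Q$ and $t$. If the term is non-zero then this degree is positive, since $X_{0,2,0}$ is empty. Moreover $k-1$ is at most the virtual dimension $D-1+n+c_1(X)\cdot d$. So there is $b>0$, independent of $k$, such that every monomial in $S_k$ has total degree at least $k/b$. Thus $\|S_k\|\le(b/k)\|\theta S_k\|$.

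With $\sigma=\phi_1+\dots+\phi_r$, equations \eqref{eq:Sode} give
\[
\theta S_k=\big((t+\sigma)*\big)\,S_{k-1}-S_{k-1}\,(\sigma\cup).
\]
Hence $\|S_k\|\le(B/k)\|S_{k-1}\|$ for any $B\ge b\big(\|(t+\sigma)*\|+\|\sigma\cup\|\big)$, and the lemma follows by induction.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

Put $C=3B$ and $\epsilon=\rho/(2N+2)$, and give $t_k^\alpha$ the radius $\epsilon\,k!/C^k$. These constants do not depend on $g$, and $\epsilon$ is smaller than the radius of each $Q_i$. It therefore suffices to show that $\|\cF^g\|<\infty$.

We first bound the ingredients of \eqref{eq:AD}. Lemma~\ref{lem:S} gives
\begin{equation}\label{eq:Y}
\|Y_j\|\le(N+1)\epsilon\,\frac{j!}{C^j}\sum_{k\ge0}\binom{j+k}{k}3^{-k}
=\frac{\rho}{2}\,\frac{j!}{C^j}\Big(\frac32\Big)^{j+1}\le\rho\,j!.
\end{equation}
By the binomial theorem it also gives
\[
\|U^0\|\le\frac c2\sum_{k,l\ge0}\frac{(2B)^{k+l+1}}{(k+l+1)!}\|q_k\|\|q_l\|
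\le cB\bigg(\sum_{k\ge0}\frac{(2B)^k}{k!}\|q_k\|\bigg)^2,
\]
which is finite because $C>2B$. Together with Proposition~\ref{pro:ancestor}, this shows that every $U^g$ has finite norm.

The left-hand side of \eqref{eq:AD} does not involve $t$, so we are free to choose $t$ to make $y_0$ vanish. Define $H$-valued series in $Q$ and $\bt$ by
\[
\tau_0=0,\qquad\tau_{n+1}=Y_0|_{t=\tau_n}.
\]
Since $Y_0$ is linear in $\bt$, induction shows that every term of $\tau_{n+1}-\tau_n$ has degree greater than $n$ in $\bt$. So each coefficient of $\tau_n$ is eventually constant, and the limit $\tau$ satisfies $\tau=Y_0|_{t=\tau}$ and $\tau|_{\bt=0}=0$. If $\|\tau_n\|\le\rho$, then \eqref{eq:subst} and \eqref{eq:Y} give $\|\tau_{n+1}\|\le\|Y_0\|\le\rho$. Thus $\|\tau_n\|\le\rho$ for all $n$. Any finite set of terms of $\tau$ occurs in some $\tau_n$, so $\|\tau\|\le\rho$ as well.

Substitute $t=\tau$ in \eqref{eq:AD}. Then $y_0$ becomes $0$, and for $j\ge1$ the variable $y_j$ becomes $Y_j|_{t=\tau}$, which has norm at most $\rho\,j!$ by \eqref{eq:subst} and \eqref{eq:Y}. A last application of \eqref{eq:subst}, with Proposition~\ref{pro:ancestor}, gives
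\[
\|\cF^g\|\le\big\|\bF^g|_{y_0=0}\big\|+\|U^g\|<\infty.
\]
This proves Theorem~\ref{thm:main}.\qed

\section{NF-Convergence and Rationality of the Ancestor Potentials}\label{sec:complement}

\subsection{The Proof of Theorem~\ref{thm:ancestor}(1)}

Since $S(z)^{-1}=S(-z)^\dagger$, the change of variables in \eqref{eq:AD} has inverse
\begin{equation}\label{eq:inverse}
t_j=\delta_{j,0}\,t+\sum_{k\ge0}(-1)^kS_k^\dagger\,y_{j+k}.
\end{equation}
So $\bF^g$ is obtained by substituting \eqref{eq:inverse} into $\cF^g-U^g$, which has finite norm by \S\ref{sec:mainproof}. Take $C'=4B$ and $\epsilon'\le\rho$, and measure the result using the radii in Theorem~\ref{thm:ancestor}(1). We have $\|S_k^\dagger\|\le c'B^k/k!$, where $c'$ depends only on the pairing. Summing as in \eqref{eq:Y}, the right-hand side of \eqref{eq:inverse} has norm at most
\[
(N+1)\epsilon'\bigg(\delta_{j,0}+c'\frac{j!}{(4B)^j}\Big(\frac43\Big)^{j+1}\bigg)
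\le(N+1)\Big(1+\frac{4c'}3\Big)\epsilon'\,\frac{j!}{C^j}.
\]
For small $\epsilon'$, independent of $j$ and $g$, this is at most the radius of $t_j^\alpha$. Then \eqref{eq:subst} gives $\|\bF^g\|<\infty$.\qed

\subsection{The Proof of Theorem~\ref{thm:ancestor}(2)}

Differentiating \eqref{eq:graphs} produces graphs with $n$ labelled legs, carrying $R(z)^{-1}\phi_{\alpha_i}z^{k_i}$. Set $\by=y_1z$ and repeat the resummation in Proposition~\ref{pro:ancestor}, counting labelled legs among the $j$ other half-edges at a vertex. The case $(h,j,m)=(1,0,0)$ cannot occur, as $2g-2+n>0$, so we again obtain a finite sum over graphs without light legs.

If such a graph has $m$ heavy legs in all, then adding the dimension constraints at its vertices gives $m+\sum k_i\le3g-3+n$. The exponents $\chi$ of its factors \eqref{eq:resum} therefore add up to
\[
2g-2+n+m\le5g-5+2n-\sum k_i.
\]
By Cramer's rule, the series in Theorem~\ref{thm:ancestor}(2) is a polynomial in $y_1$ over $\cP[\Delta^{-1}]$. Its coefficients also lie in $\cO$, so they have finite norm for the radii fixed in \S\ref{sec:ancestors}.\qed

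\end{document}
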